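# Certified False Alarm Rates and Sensitivity Guarantees for Transformer Gravitational-Wave Searches

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neural searches for gravitational waves now rival matched filtering at one false alarm per month. Beyond the reach of their background data, however, neither their significance nor their sensitivity is guaranteed. The audio transformer GW-Whisper, for example, quotes rates below $10^{-20}$ per month from a fitted tail. In this work, we obtain both guarantees by rescaling the data and adding noise, which moves any source to a larger distance. In Gaussian noise, a vote over such copies takes any trained network from one false alarm per month to a proven $10^{-20}$ per month, for under 3% extra inference cost. Sources that were found with 95% probability are found with 90% probability at 0.45 times the distance. We also prove a waveform-independent law for how fast the best attainable sensitive distance can fall with the false alarm rate. We then show that a transformer trained as a denoiser approaches this optimum, with a training tolerance that shrinks only as a power of the logarithm of the rate. A two-detector vote remains valid under arbitrary glitches in one detector. All results are analytic, and no new benchmark measurement is reported.

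---

A gravitational wave (GW) search is judged by its sensitive distance at a given false alarm rate (FAR). As catalogs grow, both quantities are needed over a widening range of FARs. A background set of duration $T$ cannot resolve rates below $1/T$, and every extension of it costs further computation.

Artificial intelligence has advanced quickly on this task. GW-Whisper [1] adapts the Whisper speech encoder [2] and reaches about 900 Mpc at one false alarm per month on the MLGWSC-1 benchmark [3]. Stronger networks exist. Sage finds about 11% more signals than the PyCBC benchmark analysis at that rate in real noise [4], and Aframe has been extended to neutron star binaries [5]. The time-domain transformer Castor substantially outperforms GW-Whisper and makes time slides inexpensive [6]. Significance in these searches remains empirical: GW-Whisper extrapolates an exponential fit, while Castor stops at the one-count limit of about 2.6 years of background. Conformal methods calibrate pipeline outputs [7], but also rely on a finite calibration sample. On the theoretical side, the marginalized likelihood ratio is known to be optimal [8], and networks can reproduce matched filtering and approach that optimum [9]. These results do not say how accurately a network must be trained to work at a given FAR.

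In this article, we address both gaps with one operation, which we call *recession*. For whitened strain $x$, a factor $\lambda>1$ and fresh standard Gaussian noise $\xi$, define

$$x^{(\lambda)}=\frac{x+\sigma\xi}{\lambda},\qquad \sigma=\sqrt{\lambda^2-1}.\tag{1}$$

Recession preserves the distribution of Gaussian noise and divides any signal by $\lambda$. It therefore simulates the same source at $\lambda$ times the distance. We apply it to certify existing networks, to constrain the optimal sensitivity curve, to train new networks and to reject glitches.

Several ingredients are established. Voting over noisy copies is the idea of randomized smoothing [10], where it certifies robustness to perturbations. Smoothing a test with Eq. (1) is used in information-theoretic converses [11]. Our main tools are two Gaussian inequalities [12, 13], applied in the manner of Talenti's comparison method [14]. Building a likelihood ratio from a signal estimator is due to Kailath [15], and the link between denoising error and likelihood is known from [16, 17]. Denoisers have also recently been used as detection statistics [18–20]. To our knowledge, the certificates of Theorems 1 and 4, the law of Theorem 2 and the resulting sensitivity guarantee of Theorem 3 are new. Proofs are given in the Methods section.

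## 1 Results

We write a whitened segment from all detectors as $x=h+n\in\mathbb R^d$, with $n\sim\mathcal N(0,I)$. This is the noise model of MLGWSC-1 Dataset 3 when the power spectral density (PSD) is known. Let $P_0$ be the law of $n$. Let $P_1$ be the law of $h+n$, with $h$ drawn from a population satisfying $\mathbb E|h|^2<\infty$.

A *test* is a measurable set $R$ on which a search fires. Its false alarm probability is $\alpha=P_0(R)$ and its efficiency is $\beta=P_1(R)$. We absorb the chirp-mass weights of [1, 3] into the population, so that the sensitive distance obeys $D\propto\beta^{1/3}$. The standard normal density, distribution function and upper tail are $\varphi$, $\Phi$ and $\bar\Phi$. The significance $z(\alpha)$ is defined by $\bar\Phi(z(\alpha))=\alpha$.

We call the population *regular* if

$$\mathbb E\,g(h/\lambda)\ge\lambda^{-3}\,\mathbb E\,g(h)\quad\text{for all }g\ge0,\ \lambda\ge1.\tag{2}$$

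By a change of variables, this holds whenever $h\propto1/r$ and the number of sources of each type per unit volume does not increase with distance $r$. Sources uniform in a ball are one example.

To convert probabilities to rates, we divide time into slots of length $\Delta=0.4$ s and report the center of each slot that fires. The FAR is then $\alpha/\Delta$, whether or not the slots are independent. Conversely, any pipeline with FAR $F$ and a 0.2 s matching tolerance defines a test, which fires if the pipeline reports an event within 0.2 s of the slot. This test loses no efficiency and has $\alpha\le2F\Delta$. One false alarm per month thus gives $\alpha_0\le3.09\times10^{-7}$.

Given any test $R$, the **recession vote** with quorum $t$ proceeds as follows.

1. Draw up to $M$ copies $x^{(\lambda)}$ in turn, each with fresh noise, and apply $R$ to each.
2. Discard the slot as soon as the fraction of copies that have fired falls below $t$.
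3. Report the slot if it survives all $M$ copies.

**Theorem 1.** *Let $P_0(R)\le\alpha_0$ and $0<\alpha\le\alpha_0$. Choose $t$ and $w$ with $\bar\Phi(w)<t\le\frac12$ and $w<z(\alpha_0+\alpha/2)$, and take*

$$\lambda\ge\frac{z(\alpha/2)}{z(\alpha_0+\alpha/2)-w},\qquad M\ge\frac{\ln(2/\alpha)}{2\,[t-\bar\Phi(w)]^2}.\tag{3}$$

*Then the following hold.*

*(a) The vote has false alarm probability at most $\alpha$.*

*(b) If $R$ finds a source at distance $r$ with probability $q$, the vote finds it at distance $r/\lambda$ with probability at least $(q-t)/(1-t)$.*

*(c) In noise, the vote uses at most $1+\alpha_0M$ evaluations of $R$ per slot on average.*

*(d) Suppose the population is regular, and $R$ has efficiency $\beta>t$ and sensitive distance $D$. Then the vote has sensitive distance at least $\lambda^{-1}(1-t/\beta)^{1/3}D$.*

The theorem assumes nothing about the architecture, weights or input dimension. It therefore applies to GW-Whisper, Sage and Castor without retraining. Table 1 evaluates it for a majority vote, under which 95% efficiency becomes at least 90% at the reduced distance. The mean cost is below 1.03 evaluations per slot in every row. Part (d) is more conservative than the table, because it needs a small quorum.

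| Target FAR (per month) | $z(\alpha)\le$ | $z(\alpha/2)\le$ | Copies $M$ | Distance factor $1/\lambda$ (Theorem 1) | Optimal distance ratio (Theorem 2) |
|---|---|---|---|---|---|
| $10^{-3}$ | 6.30 | 6.41 | $3.0\times10^4$ | 0.76 | $\ge0.72$ |
| $10^{-6}$ | 7.30 | 7.39 | $3.8\times10^4$ | 0.66 | $\ge0.60$ |
| $10^{-10}$ | 8.45 | 8.53 | $5.0\times10^4$ | 0.57 | $\ge0.51$ |
| $10^{-20}$ | 10.82 | 10.88 | $7.9\times10^4$ | 0.45 | $\ge0.38$ |

**Table 1.** Guarantees in Gaussian noise, relative to any pipeline operating at one false alarm per month. Entries are evaluations of Eqs. (3) and (4), with $t=\frac12$, $w=0.05$ and $z(\alpha_0+\alpha/2)\ge4.98$. The last column assumes a regular population and a starting efficiency of at least 1%.

The input $\alpha_0$ can itself be certified. If the threshold is set at the loudest of $N$ independent noise segments, the overall false alarm probability is at most $\alpha+e^{-N\alpha_0}$. The efficiency $q$ is then measured at that threshold. For the last row, $N=2.1\times10^8$ makes the second term smaller than the first. This is about eight times the number of windows in the one-month background of [1]. Direct measurement of the same rate would take $10^{20}$ months.

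The distance factor cannot be improved by much. For a known waveform, the matched filter at level $\alpha_0$ has 75% efficiency at a signal-to-noise ratio (SNR) of $z(\alpha_0)+0.675$. No test at level $\alpha$ reaches 50% efficiency below an SNR of $z(\alpha)$. In the last row, no procedure with property (b) can therefore guarantee a factor above 0.53.

### 1.1 Sensitive distance at low false alarm rates

We next consider the best of all searches. Let $\Lambda=dP_1/dP_0$, and let $B(z)$ be the largest efficiency of any test with false alarm probability $\bar\Phi(z)$. It is attained by thresholding $\Lambda$ at a value $\tau(z)$. The product $b(z)=\tau(z)\bar\Phi(z)$ is the efficiency gained per unit increase of $\ln\alpha$, and $b\le B$ for every population. Define

$$\kappa(z)=\tfrac13(z^2-1)\,e^{2-z^2/2},$$

which is below $2.5\times10^{-4}$ for $z\ge4.98$.

**Theorem 2.** *For every regular population, $B''+zB'+3B\ge0$ almost everywhere. For $z\ge z_0\ge\sqrt{18}$,*

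$$B(z)\ge\big[B(z_0)-\kappa(z_0)\big]\left(\frac{z_0^2-8}{z^2-8}\right)^{3/2},\tag{4}$$

$$b(z)\le\frac{3B(z)}{z^2-8}+\kappa(z).\tag{5}$$

Up to the small term $\kappa$, the optimal sensitive distance thus falls no faster than $(z^2-8)^{-1/2}$. Masses, precession, higher modes and the number of detectors do not enter. The exponent is sharp: for one known waveform distributed uniformly in volume, $B(z)=\int_0^13s^2\,\Phi(\rho/s-z)\,ds\sim(\rho/z)^3$, where $\rho$ is the SNR at the outer edge.

Any measured efficiency at $z_0$ is a lower bound on $B(z_0)$. Eq. (4) therefore turns one measurement of the best available pipeline into an attainable sensitive distance at every lower FAR, as in the last column of Table 1. It also shows that a pipeline whose curve falls below Eq. (4) in Gaussian noise is suboptimal, and by at least how much.

### 1.2 Detection by denoising

Cross-entropy training, as used in [1, 6], gives no guarantee of approaching $B(z)$ unless it is extremely accurate. We show in Methods that a classifier can have a loss within $\frac12\alpha[\ln(1/\alpha)+3]$ of the minimum and still have efficiency at most $\alpha$ at level $\alpha$. At one false alarm per month, that excess loss is below $1.5\times10^{-6}$.

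We instead train the transformer to estimate the waveform. Draw independent standard Gaussian vectors $\xi_1,\dots,\xi_J$ with sample mean $\bar\xi$, and set

$$x_j=\frac{x}{\sqrt J}+\xi_j-\bar\xi,\qquad y_j=\frac{x_1+\dots+x_j}{\sqrt J},\qquad y_0=0.$$

This is Gaussian data thinning [21]. Given $h$, the $x_j$ are independent copies of the source at $\sqrt J$ times its distance. The network returns an estimate $m_j=m(y_{j-1},j)$ of $h$. The ranking statistic and training loss are

$$\ell=\sum_{j=1}^J\left[\frac{m_j\cdot x_j}{\sqrt J}-\frac{|m_j|^2}{2J}\right],\qquad \mathcal L=\frac1{2J}\sum_{j=1}^J\mathbb E\,|h-m_j|^2.\tag{6}$$

The loss uses injections only and does not involve the FAR. Let $\mathcal L_{\min}$ be its minimum over all functions $m$.

We call a statistic $\ell$ *normalized* if $\mathbb E_0e^{\ell}=1$. Its *deficit* is $\varepsilon=\mathbb E_1[\ln\Lambda-\ell]\ge0$.

**Theorem 3.** *(a) The statistic in Eq. (6) is normalized for all network weights, so $P_0(\ell\ge c)\le e^{-c}$. Its deficit satisfies*

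$$\varepsilon\le\mathcal L-\mathcal L_{\min}+\frac{\mathbb E|h|^2}{2J}.\tag{7}$$

*(b) For any normalized statistic and every $z$, the threshold with false alarm probability $\bar\Phi(z)$ gives efficiency*

$$\beta(z)\ge B(z)-\varepsilon-\sqrt{\varepsilon^2+4\varepsilon\,b(z)}.\tag{8}$$

For a regular population with $z\ge5$ and $B\ge0.01$, Eq. (5) gives $b\le0.2B$. A deficit $\varepsilon\le10^{-2}B$ then secures **96%** of the optimal sensitive distance, and $\varepsilon\le10^{-3}B$ secures **99%**. Without regularity, the latter figure is 97%. Any competing test with efficiency $B-\delta$ at the same false alarm probability is strictly outperformed once $\varepsilon<\delta^2/(2\delta+4b)$.

By Eq. (4), the tolerance $10^{-3}B$ shrinks no faster than a constant times $[\ln(1/\alpha)]^{-3/2}$. The tolerance for cross-entropy shrinks at least as fast as $\alpha\ln(1/\alpha)$.

Arbitrarily small deficits are attainable with explicit weights. The log-normalizer of a single attention head with query $x$ and keys $h_k$,

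$$\ell=\ln\sum_k\pi_k\,e^{h_k\cdot x-|h_k|^2/2},$$

is the familiar marginalized statistic [8, 9] and is normalized. Let $\tilde h$ be the key nearest to $h$, and let $\pi$ be its distribution. Then $\varepsilon\le\frac12\mathbb E|h-\tilde h|^2$, which tends to zero as keys are added.

The denoiser must see the sign of the strain. An isotropic population is symmetric under $h\to-h$, so a network with $m(y,j)=m(-y,j)$ has $\mathbb E[m_j\cdot h]=0$ and does no better than $m=0$. The magnitude Q-scans of [1] must therefore be replaced for this purpose, for instance by the time-domain tokens of [6].

### 1.3 Glitch rejection

Real strain contains glitches, which can survive recession. We therefore require each detector to confirm a candidate, in the spirit of coherence tests [22] and intersection–union tests [23].

Let $f(x_H,x_L)$ be any network score. Holding the observed $x_H$ fixed, evaluate $f$ on $N$ simulated noise segments for L1 and take the largest value as the threshold. Then run the vote of Theorem 1 against this threshold, receding only $x_L$. Repeat with the detectors exchanged, and report the candidate if both votes pass.

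**Theorem 4.** *(a) Suppose that at least one detector contains Gaussian noise independent of the data in the other, which may be arbitrary. Then the false alarm probability is at most $\alpha+e^{-N\alpha_0}$.*

*(b) Suppose that the detectors are independent and are disturbed in arbitrary ways with probabilities $\eta_H$ and $\eta_L$. Then it is at most $\alpha+e^{-N\alpha_0}+\eta_H\eta_L$.*

*(c) The last term cannot be avoided. Any search that finds some signal with probability $q$ has false alarm probability at least $q\,\eta_H\eta_L$ for some glitch population.*

*(d) For a given signal, let $q_H$ and $q_L$ be the probabilities that one receded copy fires in each vote. Then the signal is reported with probability at least $1-(2-q_H-q_L)/(1-t)$.*

No glitch classifier is needed, so the bound also covers glitch families absent from the training data. The price is that the signal must be visible in both detectors. Because calibration takes $2N$ evaluations, the procedure is best applied to preselected candidates, which cannot raise the FAR. Part (c) also shows that rates such as $10^{-20}$ per month cannot be certified in real strain at realistic glitch rates without assumptions on glitch morphology.

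## 2 Discussion

This study extends neural GW searches to false alarm rates that no background can reach. The recession vote replaces the fitted tail of GW-Whisper with a proof, adds a guarantee on sensitivity, and applies equally to the stronger networks that have followed. The denoising objective gives a route to the optimal sensitive distance whose accuracy requirement depends only weakly on the FAR.

We have not run a search, and we do not claim a larger measured distance than Sage or Castor at one false alarm per month. Theorem 3 says how much accuracy suffices to overtake any suboptimal test. It does not say that a given training run reaches that accuracy, and the number of steps $J$ or of keys may be large. Comparison with a continuous-time pipeline also costs up to a factor of two in FAR. At one per month and 1% efficiency or more, Eq. (4) limits that cost to 5% in distance.

Two modeling limits remain. First, the MLGWSC-1 injections exclude chirp distances below 130 Mpc and so are not regular. Theorems 1(d) and 2 describe the physical sensitive volume, including nearby sources, which is why we quote ratios and not megaparsecs. The other statements do not use regularity. Second, the certificates assume correct whitening in at least one detector. If the true noise has density $g$ relative to the model, with $\mathbb E_0g^2\le K$, the Cauchy–Schwarz inequality weakens a bound $\alpha$ to $\sqrt{K\alpha}$. Measuring these effects on observing-run data is the natural next step.

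## 3 Methods

**Gaussian inequalities:** We use two published results.

- *Isoperimetry* [12]. If $A$ is closed and $P_0(A)\ge\bar\Phi(y)$, then $P_0\{\operatorname{dist}(x,A)\le s\}\ge\Phi(s-y)$ for all $s\ge0$.
- *Noise stability* [13]. Let $X\sim P_0$, $P_0(A)=\bar\Phi(a)$ and $P_0(R)=\bar\Phi(z)$. Then $\Pr(X\in A,\,X^{(\lambda)}\in R)\le\Pr(\zeta>a,\,\zeta'>z)$, where $\zeta,\zeta'$ are standard normal with correlation $1/\lambda$.

**Proof of Theorem 1:** Let $p(x)=\Pr(x^{(\lambda)}\in R\mid x)$. This function is continuous, and $\mathbb E_0p=P_0(R)\le\alpha_0$. Put $A=\{p\ge\bar\Phi(w)\}$ and $y=z(\alpha/2)$. We claim that $P_0(A)<\alpha/2$.

Suppose not. For $a\in A$, the Neyman–Pearson lemma applied to $\mathcal N(a,\sigma^2I)$ and $\mathcal N(x,\sigma^2I)$ gives $p(x)\ge\Phi(-w-|x-a|/\sigma)$, as in [10]. Hence

$$p(x)\ge\Phi\big(-w-\operatorname{dist}(x,A)/\sigma\big).$$

By isoperimetry, $\operatorname{dist}(x,A)$ is stochastically no larger under $P_0$ than $(y-\zeta)_+$, with $\zeta$ standard normal. Therefore

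$$\alpha_0\ge\mathbb E\,\Phi\!\left(-w-\frac{(y-\zeta)_+}{\sigma}\right)\ge\mathbb E\,\Phi\!\left(-w-\frac{y-\zeta}{\sigma}\right)-\Pr(\zeta>y)=\bar\Phi\!\left(\frac{y+\sigma w}{\lambda}\right)-\frac\alpha2.$$

The last step uses $1+\sigma^2=\lambda^2$. Since $w>0$ and $\sigma<\lambda$, Eq. (3) gives

$$\frac{y+\sigma w}{\lambda}<\frac y\lambda+w\le z(\alpha_0+\alpha/2).$$

The lower bound on $\alpha_0$ thus exceeds $\alpha_0$, a contradiction.

For $x\notin A$, the copies fire independently with probability below $\bar\Phi(w)$. By Hoeffding's inequality, a fraction $t$ or more of all $M$ copies fire with probability at most $e^{-2M[t-\bar\Phi(w)]^2}\le\alpha/2$. Adding $P_0(A)$ proves (a).

For (b), let $x=\lambda h+n$. Each copy is distributed as $h+n$ and stays silent with probability $1-q$. The copies are exchangeable, so the running fraction of silent copies is a reverse martingale. By Doob's maximal inequality, it ever exceeds $1-t$ with probability at most $(1-q)/(1-t)$.

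For (c), the vote continues past the first copy only if that copy fires. In noise this has probability at most $\alpha_0$.

For (d), let $q(h)$ be the probability that $R$ finds $h$. By (b) and Eq. (2), the efficiency of the vote is at least

$$\mathbb E\,[q(h/\lambda)-t]_+\ge\lambda^{-3}\,\mathbb E\,[q(h)-t]_+\ge\lambda^{-3}(\beta-t).\qquad\square$$

**Calibration:** For a score $f$, let $c_0=\inf\{c:P_0(f>c)\le\alpha_0\}$. Then $P_0(f>c_0)\le\alpha_0\le P_0(f\ge c_0)$. The largest of $N$ independent noise scores lies below $c_0$ with probability at most $(1-\alpha_0)^N\le e^{-N\alpha_0}$. Otherwise, firing above that score defines a test to which Theorem 1 applies.

**Proof of Theorem 2:** The threshold $\tau(y)$ is the $\Phi(y)$-quantile of $\Lambda$ under $P_0$. It is nondecreasing, and the Neyman–Pearson lemma gives

$$B(z)=\int_z^\infty\tau(y)\,\varphi(y)\,dy.$$

*Step 1: an integral inequality.* Let $R$ be optimal at significance $z$. By Eq. (2), a receded copy of data drawn from $P_1$ lies in $R$ with probability at least $\lambda^{-3}B(z)$. This probability equals $\mathbb E_0[\Lambda(X)\mathbf 1_R(X^{(\lambda)})]$.

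Apply noise stability to each set $\{\Lambda>s\}$ and integrate over $s>0$. This bounds the expectation by $\mathbb E[\tau(\zeta)\mathbf 1\{\zeta'>z\}]$. Writing $\zeta'=(\zeta-\sigma\xi)/\lambda$, with $\xi$ an independent standard normal, we obtain

$$B(z)\le\lambda^3\,\mathbb E\,B(\lambda z+\sigma\xi).\tag{9}$$

*Step 2: the differential inequality.* Multiply Eq. (9) by a smooth, compactly supported $\chi\ge0$ and integrate. With $\lambda=e^s$, a change of variables gives

$$\int B\,(e^{2s}U_s\chi-\chi)\,dy\ge0,\qquad U_s\chi(y)=\mathbb E\,\chi\big(e^{-s}y-\sqrt{1-e^{-2s}}\,\xi\big).$$

Here $U_s$ is the Ornstein–Uhlenbeck semigroup, so

$$\frac{U_s\chi-\chi}{s}=\frac1s\int_0^sU_{s'}(\chi''-y\chi')\,ds'\longrightarrow\chi''-y\chi'\quad\text{in }L^1(dy).$$

Since $B$ is bounded, $\int B(\chi''-y\chi'+2\chi)\,dy\ge0$. That is, $B''+zB'+3B\ge0$ in the sense of distributions.

Because $B''+zB'=-\varphi\tau'$, this says $0\le\tau'\le3B/\varphi$. Hence $\tau$ and $B'$ are locally Lipschitz, and the inequality holds almost everywhere.

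*Step 3: a monotone quantity.* The function $\psi=(z^2-1)\varphi$ solves $\psi''+z\psi'+3\psi=0$. For $z>2$, put

$$T(z)=\int_2^z\frac{\varphi}{\psi^2},\qquad S=\psi T,\qquad v=\frac B\psi.$$

By reduction of order, $S$ solves the same equation. Moreover,

$$\frac{d}{dz}\frac{dv}{dT}=\left(\frac{\psi^2v'}{\varphi}\right)'=\frac\psi\varphi\,(B''+zB'+3B)\ge0.$$

Thus $v$ is convex in $T$, and the slope $W=[v(z)-v(2)]/T(z)$ is nondecreasing. Since $\psi(z)/\psi(2)=\kappa(z)$, we have

$$B=B(2)\,\kappa+SW,\qquad0\le B(2)\le1.\tag{10}$$

It follows that $B(z)\ge S(z)W(z_0)\ge[B(z_0)-\kappa(z_0)]\,S(z)/S(z_0)$.

*Step 4: the decay of $S$.* Let $\omega=-S'/S$ and $k=3z/(z^2-8)$. We show that $\omega\le k$ for $z\ge\sqrt{18}$. We have

$$\omega'=\omega^2-z\omega+3,\qquad k'-(k^2-zk+3)=\frac{12(z^2-18)}{(z^2-8)^2}\ge0.$$

Hence $(k-\omega)'\ge(k+\omega-z)(k-\omega)$, and it suffices to check the claim at $z=\sqrt{18}$. There,

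$$\omega=z-\frac{2z}{z^2-1}-\frac{G(z)}{\int_2^zG},\qquad G(s)=\frac{e^{s^2/2}}{(s^2-1)^2}.$$

The function $G$ is log-convex, so the trapezoidal rule overestimates its integral. At $s^2=4,9,12,14,16,18$, its values to three decimals are $0.821$, $1.407$, $3.334$, $6.489$, $13.249$ and $28.038$. These give $\int_2^{\sqrt{18}}G<11.14$. Therefore

$$\omega<3.744-\frac{28.03}{11.14}<1.23<1.27<k.$$

Integrating $\omega\le k$ gives $S(z)/S(z_0)\ge[(z_0^2-8)/(z^2-8)]^{3/2}$. This proves Eq. (4), which is trivial when its bracket is negative.

*Step 5: the slope.* Mills' inequality gives $b\le\tau\varphi/z=-B'/z$. Suppose $W(z)\ge0$. Differentiating Eq. (10), and using $W'\ge0$ and $-\kappa'\le z\kappa$, gives $-B'\le z\kappa+kB$. If instead $W(z)<0$, then $b\le B\le\kappa$. Eq. (5) holds in both cases. $\square$

**Proof of Theorem 3:** We extend $P_0$ and $P_1$ to include all auxiliary random variables. These have the same law under both hypotheses, so the likelihood ratio remains $\Lambda(x)$.

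(a) Given $h$, the $x_j$ are jointly Gaussian with mean $h/\sqrt J$. Their covariances are $I/J+(\delta_{jk}-1/J)I=\delta_{jk}I$, so they are independent. Each $m_j$ depends only on earlier copies. Under $P_0$, each factor of $e^\ell$ therefore has conditional mean one. This proves normalization, and Markov's inequality gives the tail bound.

Under $P_1$, conditioning on $h$ and the earlier copies gives

$$\mathbb E_1\ell=\frac1J\sum_j\mathbb E\left[m_j\cdot h-\tfrac12|m_j|^2\right]=\tfrac12\mathbb E|h|^2-\mathcal L.$$

The mutual information between $h$ and $x$ is $\mathcal I=\frac12\mathbb E|h|^2-\mathbb E_1\ln\Lambda$. Hence $\varepsilon=\mathcal L-\mathcal I$.

Let $e(s)$ be the minimum mean-square error for estimating $h$ from $\sqrt s\,h+n$. It is nonincreasing, and $\mathcal I=\frac12\int_0^1e(s)\,ds$ by the theorem of Guo, Shamai and Verdú [16]. Since $y_j$ corresponds to $s=j/J$,

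$$\mathcal L_{\min}=\frac1{2J}\sum_{j=0}^{J-1}e(j/J)\le\mathcal I+\frac{e(0)}{2J}\le\mathcal I+\frac{\mathbb E|h|^2}{2J}.$$

This proves Eq. (7).

(b) Define the probability measure $Q=e^\ell P_0$, so that $\varepsilon=\mathrm{KL}(P_1\Vert Q)$. Let $R$ be the optimal test and $R_\ell$ the test based on $\ell$. Both have false alarm probability $\bar\Phi(z)$, with ties broken at random.

The sets $A=R\setminus R_\ell$ and $A'=R_\ell\setminus R$ have equal $P_0$-measure. The statistic $\ell$ is at most its threshold on $A$ and at least its threshold on $A'$. Hence $Q(A)\le Q(A')$.

Put $a=P_1(A)$ and $a'=P_1(A')$. The lost efficiency is $\delta=a-a'$, and we may assume $\delta>0$. Since $\Lambda\le\tau$ on $A'$, we have $a'\le b$.

Let $\theta=\delta/(a+a')$ and $g=1+\theta(\mathbf 1_A-\mathbf 1_{A'})$. Then $\mathbb E_Qg\le1$, so Jensen's inequality gives $\varepsilon\ge\mathbb E_1\ln g$. Thus

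$$\varepsilon\ge\frac{a+a'}2\big[(1+\theta)\ln(1+\theta)+(1-\theta)\ln(1-\theta)\big]\ge\frac{(a+a')\theta^2}{2}\ge\frac{\delta^2}{2(\delta+2b)}.$$

Solving for $\delta$ gives Eq. (8). $\square$

The threshold in (b) needs no long background. We have $P_0(\ell>c)=\mathbb E_Q[e^{-\ell}\mathbf 1\{\ell>c\}]$, and $Q$ is sampled by drawing $x_j\sim\mathcal N(m_j/\sqrt J,I)$ in turn.

For the attention head, $Q$ is the law of $\tilde h+n$. Joint convexity of the divergence then gives $\varepsilon\le\frac12\mathbb E|h-\tilde h|^2$.

**Cross-entropy example:** The balanced loss of a logit $f$ is $\frac12\mathbb E_1\ln(1+e^{-f})+\frac12\mathbb E_0\ln(1+e^f)$, which is minimized by $f=\ln\Lambda$. Let $A$ contain the lowest values of $\Lambda$, with $P_0(A)=\alpha$, so that $P_1(A)\le\alpha$.

With $c=\ln(1/\alpha)$, set $f=c+1$ on $A$ and $f=\min(\ln\Lambda,c)$ elsewhere. The set $A$ contributes at most $\frac12\alpha(c+1+\alpha)$ to the loss. Clipping adds at most $\frac12\ln(1+\alpha)\le\alpha/2$. The excess loss is therefore at most $\frac12\alpha(c+3)$. Yet the test at level $\alpha$ fires exactly on $A$, and its efficiency is at most $\alpha$.

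**Proof of Theorem 4:** Suppose that L1 is the Gaussian detector, and condition on $x_H$. The function $f(x_H,\cdot)$ is then a fixed score of Gaussian noise. By the calibration bound and Theorem 1(a), the L1 vote passes with probability at most $\alpha+e^{-N\alpha_0}$. A report requires this vote to pass, and the other case is symmetric. This proves (a).

Both detectors are disturbed with probability $\eta_H\eta_L$, and (a) applies otherwise. This proves (b).

For (c), let the glitch in each detector be that detector's component of the signal. When both glitches occur, the data have exactly the signal distribution.

For (d), apply the maximal inequality from Theorem 1(b) to each vote and add the two failure probabilities. $\square$

**Data and code availability:** No data were generated or analyzed, and no code was run. All numerical values other than those attributed to cited work are evaluations of the formulas above.
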